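# A Faster QPTAS for Maximum Weight Independent Set of Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Maximum Weight Independent Set of Polygons (MWISP) problem we are given $n$ weighted polygons and seek a heaviest subfamily without overlaps. The known approximation schemes take time $2^{\mathrm{poly}(\log n,1/\epsilon)}$. Chuzhoy and Ene reduced this to $n^{\mathrm{poly}(\log\log n,1/\epsilon)}$ for unweighted axis-parallel rectangles, and left weights and more general shapes open. We settle both questions. For every fixed $\epsilon>0$ we give a deterministic $(1+\epsilon)$-approximation with running time $n^{O((\log\log n)^8/\epsilon)}$, for arbitrary weights and arbitrary polygons with polynomially many vertices.

The algorithm has two new ingredients. First, it rewards fractional solutions for their entropy, and it uses the solutions found so far as a dictionary for describing cuts. The reward repays whatever is lost when the dictionary fits the optimum badly. Second, we prove a division theorem in which every object has its own description cost and the loss depends only on the average cost.

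## 1 Introduction

The Maximum Weight Independent Set problem asks for a heaviest set of pairwise non-adjacent vertices in a graph. General graphs admit no useful approximation unless $\mathsf P=\mathsf{NP}$, so much work concerns structured classes. Intersection graphs of planar shapes are among the most prominent, as they model conflicts in map labeling, chip layout and resource allocation. When the shapes are arbitrary polygons, the problem is called MWISP.

The approximability of MWISP is far from settled. The best ratios known in polynomial time are of the form $n^\epsilon$ [9, 10]. Adamaszek and Wiese [3] gave a $(1+\epsilon)$-approximation in time $2^{\mathrm{poly}(\log n,1/\epsilon)}$ for polygons with polylogarithmically many vertices. Their scheme has since been extended to far more general inputs [1, 4, 15, 21], but its running time has kept the same form. To our knowledge, the only substantially faster scheme for shapes that need not be fat and may cross is that of Chuzhoy and Ene [7], for unweighted axis-parallel rectangles.

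### 1.1 Our Contribution

We give a deterministic $(1+\epsilon)$-approximation for $n$ weighted polygons with at most $K$ vertices each. For fixed $\epsilon$ and $K\le n^{O(1)}$ its running time is
$$n^{O((\log\log n)^8/\epsilon)}.$$
Theorem 11 gives the bound for all $K$ and $\epsilon$. The exponent of $n$ thus drops from a power of $\log n$ to a power of $\log\log n$. This is new already for weighted rectangles and for unweighted line segments. By thickening, it also applies to polygonal curves and to connected subgraphs of a planar graph.

We do not obtain a PTAS. For unweighted rectangles and fixed $\epsilon$, the bound $n^{O((\log\log n/\epsilon)^4)}$ of [7] remains smaller. If $K$ is superpolynomial in $n$, the bound of [1] can be smaller.

The earlier schemes recursively guess a cut with about $k$ edges that destroys a $1/k$ fraction of the optimum. There are $\log n$ levels, so $k\ge\log n$, and each edge takes $\log n$ bits to describe. Following [7], we instead halve the range of levels recursively and describe edges relative to the current subproblem. In [7] a grid serves this purpose, and that step requires unweighted rectangles.

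We replace the grid by a *reference* vector $\mu$ on the objects. An object $x$ sampled from a fractional solution $z$ can be named with roughly $\ln(z(x)/\mu(x))$ bits. With $b$ bits per subproblem, the loss is then roughly the relative entropy of $z$ with respect to $\mu$, divided by $b$. The algorithm does not know $z$. It takes $\mu$ to be the average of its own earlier answers and adds this relative entropy to its objective as a reward. The rewards add up to an entropy, which is only $O(\log n)$ per unit of weight.

For this to work, the loss must be linear in the *average* description cost, even when cheap and expensive objects are interleaved. Section 3 proves a division theorem with this guarantee.

### 1.2 Related Work

Cheap balanced cuts were introduced for rectangles in [2] and extended to polygons in [3]. Har-Peled [15] removed the bound on the number of vertices by random sampling; see also [1]. Pilipczuk, van Leeuwen and Wiese [21] transferred the method to planar graphs, using the Voronoi separators of Marx and Pilipczuk [18]. Recently, Bonnet and Chang [4] gave a QPTAS for all hereditary classes with strongly edge-sublinear separators, with no representation needed. They use entropy as a potential when conditioning a Sherali–Adams solution, and they note that a PTAS is open even for rectangles.

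In polynomial time, unweighted rectangles admit a constant ratio [20] and even $2+\epsilon$ [12, 13]. Weighted rectangles admit the ratio $O(\log\log n)$ [6].

Besides the recursion pattern of [7], we borrow the following ideas.

- Sampled Voronoi diagrams are used as in [15, 18, 21].
- Weights are replaced by copies, as in [4].
- Naming a sample by its rank in a shared random order is rejection sampling, as in [16].
- Our update of $\mu$ is the add-one estimator from online prediction.
- Lemma 7 uses a counting argument from [5, 8].
- Lemmas 9 and 10 adapt arguments from [11, 17, 19].

Apart from textbook facts, the only result used without proof is Theorem 6.

### 1.3 Problem Definition and Notation

The input consists of $n$ simple polygons with at most $K$ vertices each and positive weights $w(P)$. Polygons are open sets. We seek pairwise disjoint polygons of maximum total weight. We assume that $\epsilon$ is below a small absolute constant. Let $m_0=\max\{nK,2^{1/\epsilon}\}$, raised to a large constant if necessary. The following lemma is proved in Appendix A.

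**Lemma 1.** *At the loss of a factor $1+O(\epsilon)$, the weights are integers in $[m_0,m_0^3]$. In time polynomial in $m_0$ and the input length we can compute a plane triangulation $H$ of size $m_0^{O(1)}$, a vertex $\rho$, and for each polygon $P$ a set of $w(P)$ disjoint paths in $H-\rho$. Two paths of different polygons share a vertex if and only if the polygons overlap.*

We call these paths *atoms*. Let $V$ be the set of atoms and $G$ their intersection graph. The polygons represented in an independent set of $G$ are disjoint, and their weight is at least the size of the set. So it suffices to approximate a largest independent set of $G$.

Fix a spanning tree $T$ of $H$ rooted at $\rho$. A path in $T$ between a vertex and one of its ancestors is *vertical*. A *segment* is a vertical path or a subpath of an atom. Let $m$ be a power of two, with $m_0\le m\le m_0^{O(1)}$, that bounds the numbers of vertices, edges, faces and segments.

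A *region* $Q$ is a set of faces of $H$. Its boundary $\partial Q$ consists of the edges with exactly one side in $Q$. A segment is *inside* $Q$ if all faces incident with its vertices belong to $Q$. For $S\subseteq V$, let $S[Q]$ be the set of atoms of $S$ inside $Q$. Atoms inside disjoint regions are non-adjacent. A segment that meets an atom inside $Q$ is itself inside $Q$ or meets $\partial Q$.

For $y\in[0,1]^V$ we write $y(S)=\sum_{x\in S}y(x)$, and $y|_S$ for the restriction to $S$. The *mass* of $y$ is $\|y\|=y(V)$. The vector is *$\xi$-light* if each component of the subgraph of $G$ induced by its support has mass at most $\xi$. A *reference* is a vector $\mu\in[1/m,1]^V$. We put
$$\mathrm{Ent}(y)=\sum_x y(x)\ln\frac1{y(x)},\qquad \mathrm{KL}(y\|\mu)=\sum_x y(x)\ln\frac{y(x)}{\mu(x)}.$$

Let $\gamma_0$ be the absolute constant of Lemma 10, and let $\gamma_1$ be a sufficiently large constant. Our parameters are
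$$\ell=\ln\ln m,\qquad \eta=\frac{\epsilon}{\ell\ln m},\qquad \theta_0=(20\ell+2)\eta,\qquad b=\frac{\gamma_1\ell^4}{\eta},\qquad k_0=\frac{\gamma_1\ell^3b}{\ln m},$$
$$B=(\ln m)^{20},\qquad N_0=B^{25\ell},\qquad D=\lceil101\log_2N_0\rceil=O(\ell^2),\qquad r_0=7\gamma_0.$$
Since $m$ is large, $\ell^5\ln m\le b\le\ln^3m$ and $N_0^{13}\le m_0$.

## 2 Dynamic Program

For each reference $\mu$, Section 3.1 defines a family $\mathcal Q(\mu)$ of $2^{O(b)}$ regions that can be listed in time $2^{O(b)}$. The program cuts only along such regions.

**Objectives.** An *objective* is a function $f(y)=a\cdot y+\theta\,\mathrm{Ent}(y)$ with $0\le\theta\le\theta_0$ and $1\le a(x)\le\frac32-\theta\ln m$ for all $x$. It is additive over disjoint supports. Treating the entries below $m^{-2}$ separately shows that
$$\|y\|\le f(y)\le2\|y\|+1/m.\tag{1}$$
For $0\le\alpha\le\theta$, the function $f+\alpha\,\mathrm{KL}(\cdot\|\mu)$ is again an objective. Its coefficients are $a+\alpha\ln(1/\mu)$ and $\theta-\alpha$.

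**Tables.** A *table* $\mathcal D$ is a finitely supported distribution of vectors $y$. If its mean is $\nu$, its mass is $\|\nu\|$, and we put
$$\mathrm{gap}(\mathcal D)=\mathrm{Ent}(\nu)-\mathbb E\,\mathrm{Ent}(y)\ge0,\qquad f(\mathcal D)=f(\nu)-\eta\,\mathrm{gap}(\mathcal D).$$
If $\theta\ge\eta$, then $f(\mathcal D)\ge\|\nu\|$. A single vector is a table with gap zero. To *trim* a vector or a table to $W$ means to halve it until its mass is at most $W$.

**Learning.** A *learning loop* has $m$ rounds. Round $i$ uses the reference $\mu_i=(1+\sum_{j<i}\nu_j)/m$ and produces a table with mean $\nu_i$. The result is the uniform mixture of these $m$ tables.

The program consists of four procedures. Each returns a vector or a table supported on its input set $S$.

**Cut$(S,f,\mu,L)$** is a recursion of depth $D$ with a leaf procedure $L$. At a set $S'$ it returns the vector of largest $f$-value among the following options:

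- the vector $L(S',f)$;
- if depth remains, the sum of the recursive answers on $S'[Q_1],\dots,S'[Q_r]$, for any $r\le r_0$ disjoint regions in $\mathcal Q(\mu)$.

**Pick$[\mathcal Y](S,f)$** uses a stored list $\mathcal Y$ of vectors. It tries every set of at most $k_0$ segments and deletes the atoms that meet them. In each remaining component of $G[S]$ it takes the best restriction of a vector in $\mathcal Y$. It returns the best sum found.

**Oracle$[\mathcal Y,\mu,\xi](S,f)$** runs a learning loop. Round $i$ computes $\mathrm{Cut}(S,f_i,\mu,\mathrm{Pick}[\mathcal Y])$ for the linear objective $f_i=f+\theta\,\mathrm{KL}(\cdot\|\mu_i)$. The procedure returns the mean of the result, trimmed to $6N_0\xi$.

**Solve$(S,f,\mathcal O,N,\xi)$** takes an oracle $\mathcal O$, a size $N\ge N_0^{10}$ and a unit $\xi$. It runs a learning loop and returns the resulting table, trimmed to $6N\xi$. In a round with reference $\mu$, let
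$$g=f+\tfrac\eta2\mathrm{KL}(\cdot\|\mu),\qquad f'=f+\eta\,\mathrm{KL}(\cdot\|\mu).$$
If $N\le N_0^{100}$, the round produces $\mathrm{Cut}(S,f',\mu,\mathcal O)$. Otherwise put $N_1=N^{1/10}$, $N_2=BN/N_1$ and $\xi_1=6N_2\xi$, and do the following.

1. Compute $\mathrm{Solve}(S[Q],g,\mathcal O,N_2,\xi)$ for every $Q\in\mathcal Q(\mu)$. Let $\mathcal Y$ list all vectors that occur in these tables.
2. Produce $\mathrm{Solve}(S,f',\mathrm{Oracle}[\mathcal Y,\mu,\xi_1],N_1,\xi_1)$.

Note that $N_0^{10}\le N_1\le N_2\le N^{0.95}$. Hence the recursion depth $d(N)$ is monotone in $N$ and is at most $20\ell$ for $N\le m$.

The main routine uses $f(y)=\|y\|+\theta_0\mathrm{Ent}(y)$ and $\xi=N_0^3$. Its oracle $\mathcal O$ is $\mathrm{Oracle}[\mathcal Y,\mu,\xi]$, where $\mathcal Y$ lists the unit vectors and $\mu\equiv1$. It calls $\mathrm{Solve}(V,f,\mathcal O,N,\xi)$ for every integer $N\in[N_0^{10},m]$ and keeps the table of largest mass.

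**Proposition 2.** *The program runs in time $m^{O(\ell^8/\epsilon)}$. Within this time one can find an independent set whose size is at least the mass of the final table.*

The proof is in Appendix C.

### 2.1 Approximation Ratio

The analysis needs one geometric property.

**Definition 3.** Let $\mu$ be a reference. A *population* is a set $\mathcal U$ of segments avoiding $\rho$. Each member $x$ has a *penalty* $\kappa(x)>0$, a *cost* $c(x)\in[1,\ln m]$ and a *load* $\phi(x)$. With $\Phi=b^2+\sum_x\phi(x)$, every member must satisfy:

- **(P1)** $\kappa(x)\le c(x)$ and $\ell\kappa(x)c(x)\le\phi(x)$.
- **(P2)** $c(x)=\ln m$, or $x$ is an atom and $c(x)\ge\ell+\ln(1+\kappa(x)\|\mu\|/\mu(x))$.
- **(P3)** The other members that meet $x$ have total penalty at most $1/(\Phi\ln^3m)$. The members through any one vertex of $x$ have total load at most $b^2/20$.

A *cheap division* is a partition of the faces into at most $\gamma_0\Phi/b^2$ regions of $\mathcal Q(\mu)$ such that:

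- **(D1)** The members inside any one region have total load at most $b^2$.
- **(D2)** The members that meet some boundary have total penalty at most $\gamma_0\ell\Phi/b$. Those that meet the boundary of any one region have total penalty at most $b^2$.
- **(D3)** The boundary vertices other than $\rho$ are the disjoint union of at most $\gamma_0\Phi/b$ segments.

**Lemma 4.** *If every population has a cheap division, then the program has approximation ratio $1+O(\epsilon)$.*

*Proof sketch.* We compare Solve with a light vector $z$, which initially is almost the optimum. A cheap division destroys value about $\frac\eta2\mathrm{KL}(z\|\mu)$, and the extra term in $g$ repays this. So the tables computed in step 1 for the regions of the division are together as good as $z$.

These tables become the new comparison vector. It remains to isolate their regions, a problem of size $N_1$, which step 2 solves. Its last cuts are made by the new oracle and are repaid by the other half of the reward in $f'$. Averaging over the learning loop turns the reward back into entropy. The full proof is in Appendix B. ∎

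## 3 Finding a Cheap Division

We proceed in three steps. First we define a Voronoi diagram whose important edges have short descriptions. Then we choose its sites and group them into clusters, one cost class at a time. Finally we split the cluster graph recursively.

### 3.1 Cells and Links

Fix one end of each segment as its *base*. A *sample* $R$ is a set of disjoint segments, called *sites*, that includes $\{\rho\}$.

The *wall* of a vertex $v$ is the vertical path from $v$ up to the first vertex on a site. The vertex $v$ belongs to the *cell* of that site. The sites and walls form a forest $F_R$ with one tree per cell. Let $\pi(v)$ be the path in $F_R$ from $v$ to the base of its site.

The *arc* of an edge $e=uv$ is the sum $\pi(u)+e+\pi(v)$ modulo 2. It is determined by $e$ and the sites of $u$ and $v$, which we call the *ends* of $e$.

We distinguish two kinds of edges, called *links*.

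- The first kind is an edge of a face whose three *corners* lie in three different cells.
- The second kind is the *leash* of a site other than $\{\rho\}$. This is the edge of $T$ from a fixed vertex of least depth on the site to its parent. Its corners are its two endpoints.

The sites of the corners are the *defining sites* of the link.

**Lemma 5.** *Let $R$ be a sample.*

*(a) If two cells are adjacent, their sites are the ends of a link.*

*(b) The arc of a link is determined by its defining sites and $O(1)$ further bits.*

*(c) For every region $Q$, the boundary $\partial Q$ is the sum modulo 2 of the arcs of its edges outside $F_R$.*

*(d) Let $R'\supseteq R$ be a sample. Call a site of $R$ dirty if its cell in $R'$ is adjacent to the cell of a new site. A link of $R$ with a non-dirty end is a link of $R'$ with the same arc, and this arc avoids the new sites. A link of $R'$ either is a link of $R$ with the same arc, or has a new defining site. In the latter case both its ends are new or dirty.*

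*Proof.* (a) Suppose that no edge between the two cells lies on a face with corners in three cells. Then every face has zero or two edges between them, so these edges contain an edge cut of $H$. The forest $F_R$ together with the leashes connects $H$, since each leash leads to a site that reaches closer to $\rho$. Hence the cut contains a leash.

(b) A leash is determined by its site. A face with corners in three cells keeps this property when all other sites except $\{\rho\}$ are deleted. At most two faces have corners in three given cells, as three would give a $K_{3,3}$ minor in a plane graph.

(c) Every vertex has even degree in $\partial Q$, so the arcs of all its edges sum to $\partial Q$. The arc of an edge of $F_R$ is empty.

(d) A link of $R$ is unaffected if no corner's wall meets a new site. Suppose that the wall of a corner $u$ does meet one. The last new vertex on that wall has its parent in the cell of the old site of $u$, so that site is dirty. Moreover, $u$ lies in a new cell. Any corner with an untouched wall is adjacent to $u$, so its site is dirty too. Thus all defining sites are dirty.

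Conversely, deleting the new sites does not change walls that end on old sites. The last claim holds because the corners of a link are pairwise adjacent. ∎

To name sites cheaply and deterministically, we use the generator of Gopalan, Kane and Meka for combinatorial shapes.

**Theorem 6 ([14]).** *For all integers $p,q$ and all $\alpha>0$ there is an efficiently computable map from seeds of $O(\log(pq/\alpha)(\log\log(pq/\alpha))^2)$ bits to vectors $\zeta\in[q]^p$ with the following property. For all $A_1,\dots,A_p\subseteq[q]$, the distribution of $|\{i:\zeta_i\in A_i\}|$ under a uniform seed is within total variation distance $\alpha$ of its distribution under a uniform $\zeta$.*

We take $q=m^5$ and $\alpha=m^{-5}$, and divide the coordinates by $m^5$. A seed of $O(\ell^2\ln m)$ bits then assigns a number $\zeta_x\in(0,1]$ to each segment $x$. Given a reference $\mu$, the seed orders the atoms by increasing $\zeta_x/\mu(x)$.

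A *description* consists of a list of seeds followed by a list of arcs, in a prefix-free code.

- A site is named by its index among all segments, or by one of the listed seeds and its rank in the resulting order. The site $\{\rho\}$ has a name of constant length.
- An arc is given as in Lemma 5(b), or by an edge and two sites.

We let $\mathcal Q(\mu)$ consist of the regions whose boundary is the sum modulo 2 of the arcs in a description of at most $\gamma_0b$ bits. A boundary determines its region up to complement, so $|\mathcal Q(\mu)|\le2^{O(b)}$.

### 3.2 Sampling and Clustering

Fix a reference $\mu$ and a population $\mathcal U$. Let $c_t=16^t$. The *class* of a member $x$ is the least $t\ge1$ with $c(x)\le c_t$. Let $J=O(\ell)$ be the class of cost $\ln m$. The site $\{\rho\}$ has class 0. The *length* of a link is $c_t$, where $t$ is the largest class of a defining site.

The *trace* of a path on a family of segments is the set of members that it meets. A set of members of class $t$ is *heavy* if its penalty exceeds $c_t$.

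**Lemma 7.** *Let $\mathcal U'$ be a set of members of class $t$, and let $\mathcal K$ be a family of at most $m$ heavy subsets of $\mathcal U'$. There are a seed and a set $R_t\subseteq\mathcal U'$ of disjoint segments with the following properties. Each member of $R_t$ has a name of $O(c_t)$ bits. The set $R_t$ intersects every set in $\mathcal K$ and every heavy trace of a vertical path on $\mathcal U'$. Moreover,*
$$|R_t|\,c_t^2\le O(\ell c_t\,\kappa(\mathcal U'))+|\mathcal K|/\ln m.$$

The proof is in Appendix C.

We build a sample in stages $t=0,\dots,J$. After stage $t$, the sample $R_0\cup\dots\cup R_t$ is partitioned into *clusters*. A cluster $X$ has a *center* of some class $s\le t$, a *size* $C(X)=4c_s$, and a spanning tree of links rooted at the center. We maintain two invariants.

- **(I1)** The links on any root path of $X$ have total length at most $C(X)$.
- **(I2)** A link with an end in $X$ has length at most $C(X)$.

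A *tour* is a sequence of sites $x_1,x_1',\dots,x_k,x_k'$ in which $x_i$ and $x_i'$ lie in one cluster $X_i$, together with a link between $x_i'$ and $x_{i+1}$ for each $i<k$. Its *length* is $\sum_iC(X_i)$. Its links are the connecting links and all links on the root paths of the listed sites. By the invariants, their total length is at most three times the length of the tour.

Stage 0 has the single site $\{\rho\}$. Stage $t\ge1$ has three steps.

**Distances.** Give each link of a cluster tree the distance $1/m$. Give each link between different clusters $X,X'$ the distance $C(X)+C(X')$. Consider the shortest-path metric that this defines on the old sites. The tree links on a simple path contribute less than 1.

**New sites.** Let $\mathcal U_t$ be the set of members of class $t$ that are disjoint from all old sites. For an old site $x$ and $r>0$, consider the old links with an end at distance less than $r$ from $x$. Let $\mathcal B(x,r)$ be the set of members of $\mathcal U_t$ that meet the arc of such a link.

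For fixed $x$ these sets are nested. Put the smallest heavy one, if it exists, into $\mathcal K$. Then choose $R_t$ by applying Lemma 7 to $\mathcal U_t$ and $\mathcal K$.

Let $r(x)$ be the distance from $x$ to the nearest dirty site, or $\infty$ if there is none. By Lemma 5(d), the set $\mathcal B(x,r(x))$ contains no new site. Therefore
$$\kappa\big(\mathcal B(x,r(x))\big)\le c_t.\tag{2}$$

**New clusters.** Call an old site $x$ *absorbed* if $r(x)<c_t+1$. The integer part of $r(x)$ is constant on each old cluster, so a cluster is absorbed entirely or not at all. Clusters that are not absorbed *survive* unchanged.

Each new site becomes the center of a cluster of size $4c_t$. Attach each dirty site to a new site by a link, using Lemma 5(a). Attach the other absorbed sites along a shortest-path forest rooted at the dirty sites. We call the path from an absorbed site to its dirty site a *spoke*.

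Every link of a spoke or of a surviving tree has a non-dirty end, so it remains a link. Old clusters have size at most $c_t/4$, so each spoke lies on an old tour of length at most $c_t$. A new root path therefore has total length at most $3c_t+c_t$, which gives (I1). Invariant (I2) follows from Lemma 5(d), because the size of the cluster containing a site never decreases. This completes the stage.

Let $R$ be the final sample and $A=\sum_{t\ge0}|R_t|c_t^2\ge|R|$. Lemma 7 and (P1) give $A\le O(\Phi)+JA/\ln m$. Hence
$$|R|=O(\Phi),\qquad\sum_XC(X)^2=O(\Phi).\tag{3}$$

Call a member *spoiled* if it meets a site of $R$ other than itself. By (P3) and (3), the spoiled members have total penalty at most 1.

For a set $E$ of edges, let $\kappa_s(E)$ be the total penalty of the unspoiled members of class $s$ that meet the arc of an edge in $E$. An arc lies in two walls and two sites. A wall without its top vertex avoids all current sites. So Lemma 7 and (P1) show that, at every stage $t\ge s$,
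$$\kappa_s(\{e\})\le4c_s\quad\text{for every edge }e.\tag{4}$$

The next lemma is the reason for the clusters. A tour through cheap clusters destroys few expensive members, although (4) alone would allow $4c_s$ for each link.

**Lemma 8.** *Let $1\le s\le t$. If $E$ is the set of links of a tour of length $L$ after stage $t$, then $\kappa_s(E)\le5(L+c_s)$.*

*Proof.* We use induction on $t$. Suppose that the tour makes $k$ visits to new clusters. Then $E$ is covered by the following parts:

- at most $k+1$ runs through surviving clusters, which are old tours of total length $L-4kc_t$;
- at most $2k$ spokes;
- at most $4k$ single links.

If $s<t$, the induction hypothesis and (4) give
$$\kappa_s(E)\le5(L-4kc_t)+5(k+1)c_s+10k(c_t+c_s)+16kc_s.$$
This is at most $5(L+c_s)$, because $31c_s\le10c_t$.

Now let $s=t$. Each link on the spoke from $x$ has an end at distance less than $r(x)$ from $x$. By (2), a spoke contributes at most $c_t$.

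Cut each run into blocks of length at most $c_t/2$, such that all blocks but the last have length at least $c_t/4$. Let $x$ be the first site of a block. Every site in the clusters of the block is at distance less than $c_t+1\le r(x)$ from $x$. By (2), the block and the link following it contribute at most $c_t$. Altogether,
$$\kappa_t(E)\le4(L-4kc_t)+(k+1)c_t+2kc_t+16kc_t\le5(L+c_t),$$
where we used $4kc_t\le L$. ∎

### 3.3 Obtaining the Division

Let $F$ be the forest formed by $F_R$ and the links of the cluster trees. Contracting $F$ gives a plane multigraph $\hat H$. Its vertices are the clusters, and its faces are those of $H$.

Call an edge of $\hat H$ *regular* if it is a link between different clusters. Let $C_{\max}=4c_J\le64\ln m$. Put $\omega(e)=C(X)+C(X')$ for a regular edge $e$ between $X$ and $X'$, and $\omega(e)=2C_{\max}$ for every other edge.

**Lemma 9.** *Give each cluster a price $p(X)\in\{0,C(X)\}$, and let $\beta\ge C_{\max}$ satisfy $\sum_Xp(X)^2\le\beta^2$. Give the faces non-negative weights of total 1, each at most $1/2$. Then $\hat H$ has an edge set $Z$ with the following properties. It is a union of $O(1)$ paths and cycles of price $O(\beta)$ each. All but $O(1)$ of its edges are regular. After $Z$ is deleted from the dual of $\hat H$, every component has weight at most $1/2$.*

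*Proof.* Fix a root cluster. Let $\mathrm{dist}(X)$ be the least price of a path from the root to $X$, including both ends. By Lemma 5(a) there is a shortest-path tree of regular edges. For real $\tau$ put
$$U_\tau=\{X:\mathrm{dist}(X)<\tau\},\qquad L_\tau=\{X:\mathrm{dist}(X)-p(X)<\tau\le\mathrm{dist}(X)\}.$$
A *$\tau$-hole* is a component of the dual restricted to the faces not incident with $U_\tau$.

Since $U_\tau$ is connected, the complement of a hole is connected in the dual. So the boundary of a hole is empty or is a cycle of $\hat H$. Across each boundary edge lies a face whose third corner belongs to a cluster of $U_\tau$. Hence the cycle lies in $L_\tau$, and its edges are regular unless it is a loop.

Let $\tau^*\ge0$ be the largest $\tau$ for which some hole has weight above $1/2$. We have $\int p(L_\tau)\,d\tau\le\beta^2$. So there are $\tau_1\in(\tau^*-\beta,\tau^*]$ and $\tau_2\in(\tau^*,\tau^*+\beta]$ whose levels have price at most $\beta$. Let $O$ be the $\tau_1$-hole of weight above $1/2$. All $\tau_2$-holes have weight at most $1/2$.

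The edges outside the shortest-path tree form a spanning tree of the dual. Let $\Delta$ be a weighted centroid of it. Deleting the sides of $\Delta$ and the root paths of its corners from the dual leaves components of weight at most $1/2$. We now shorten these root paths.

The clusters with $\mathrm{dist}(X)-p(X)\ge\tau_2$ form a suffix of each root path, and all faces incident with such a suffix lie in one $\tau_2$-hole. Let $Z$ consist of:

- the sides of $\Delta$;
- the boundaries of $O$ and of these at most three holes;
- the parts of the root paths outside $U_{\tau_1}$ and outside the suffixes.

Each such part has price at most $2\beta+2C_{\max}$.

A component of the dual without $Z$ lies outside $O$, or lies in one of the three holes, or contains no omitted edge of the root paths. In each case its weight is at most $1/2$. ∎

**Lemma 10.** *For a sufficiently large absolute constant $\gamma_0$, every population has a cheap division.*

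*Proof.* Assign $C(X)^2$ to one face incident with $X$, for each cluster $X$. Assign $\phi(x)$ to one face incident with the base of $x$, for each member $x$. Let $\psi(Q)$ be the total assigned to a region $Q$. Write $\partial^*Q=\partial Q\setminus F$ and
$$\Psi(Q)=\psi(Q)+\frac{b}{50\gamma}\,\omega(\partial^*Q),$$
where $\gamma\ge1$ is an absolute constant fixed below. Start with the region of all faces. By (3), it has $\Psi=O(\Phi)$.

*Splitting.* While some region $Q$ has $\Psi=\Psi(Q)>b^2$, we split it as follows. Distribute $\Psi$ over the faces of $Q$, charging each edge of $\partial^*Q$ to its side in $Q$. By (P3), a face receives at most $3b^2/20+O(bC_{\max})<\Psi/2$.

Give the price $C(X)$ to the clusters incident with $Q$, and the price 0 to the others. A priced cluster either has its assigned face in $Q$ or is an end of an edge of $\partial^*Q$. Thus
$$\sum_Xp(X)^2\le\psi(Q)+C_{\max}\,\omega(\partial^*Q)\le\Psi.$$

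Apply Lemma 9 with $\beta=\sqrt\Psi$ and the normalized face weights. *Keep* the edges of $Z$ that have both sides in $Q$. Their total $\omega$-value is at most $\gamma\sqrt\Psi$ for an absolute constant, and this defines $\gamma$.

Group the components into two parts that carry fractions $\alpha_1,\alpha_2\in[\frac14,\frac34]$ of the weight. This splits $Q$ into $Q_1$ and $Q_2$, and every new edge of $\partial^*Q_i$ is kept. Hence
$$\alpha_i\Psi\le\Psi(Q_i)\le\alpha_i\Psi+b\sqrt\Psi/50.$$

Let $\chi(Q)=\Psi(Q)-b\sqrt{\Psi(Q)}/4$. Since $\sqrt{\alpha_1}+\sqrt{\alpha_2}\ge1.36$, we get
$$\chi(Q_1)+\chi(Q_2)\le\chi(Q)-b\sqrt\Psi/20.$$
Every region created has $\Psi\ge b^2/4$ and so $\chi\ge0$. Therefore the sum of $b\sqrt\Psi$ over all splits is $O(\Phi)$. It follows that there are $O(\Phi/b^2)$ splits, and that the set $E$ of all kept edges has $\omega(E)=O(\Phi/b)$.

The final regions have $\Psi\le b^2$. This gives (D1) and $\omega(\partial^*Q)=O(b)$.

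*Descriptions.* Let $Q$ be a final region. An edge of $\partial Q\setminus F_R$ belongs to $\partial^*Q$ or is a link of a cluster tree. In the second case, an even number of boundary edges leave the subtree of $F$ below it. So the link lies on the root path of an end of an edge of $\partial^*Q$.

By (I1), (I2), Lemma 5(b) and Lemma 7, the set $\partial Q\setminus F_R$ has $O(b)$ edges, and their arcs can be described with $O(\omega(\partial^*Q))=O(b)$ bits. The $J$ seeds take $O(\ell^3\ln m)=O(b)$ bits. Lemma 5(c) now gives $Q\in\mathcal Q(\mu)$.

*Penalties.* By (4), the members that meet $\partial Q$ have total penalty $O(b\ln m)+1\le b^2$. This is the second part of (D2).

For the first part, note that each split adds only $O(1)$ components to $E$. Indeed, a maximal run of kept edges is an entire path or cycle of $Z$, or it ends at a cluster incident with the old boundary. Each split also adds only $O(1)$ irregular edges. So the regular edges of $E$ form $O(\Phi/b^2)$ components.

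Traversing every edge of a component twice gives a tour, and these tours have total length $O(\omega(E))$. Add a one-cluster tour for each end of an irregular edge. Every boundary lies in the arcs of these tours and of the irregular edges. Sum Lemma 8 and (4) over the $J$ classes, and add the spoiled members. The total penalty is
$$O\big(J(\omega(E)+C_{\max}\Phi/b^2)\big)=O(\ell\Phi/b).$$

*Segments.* The boundaries contain $O(\Phi/b)$ edges outside $F_R$ in total. The boundary vertices and the boundary edges in $F_R$ form a forest. Each leaf or isolated vertex of this forest is an endpoint of one of those outside edges. So its vertex set splits into $O(\Phi/b)$ disjoint paths of $F_R$. Each such path splits into at most three segments. Deleting $\rho$ gives (D3). ∎

Lemmas 1, 4 and 10 and Proposition 2 yield the main theorem, after rescaling $\epsilon$ by a constant.

**Theorem 11.** *Let $0<\epsilon<1$ and $m_0=\max\{nK,2^{1/\epsilon}\}$. There is a deterministic $(1+\epsilon)$-approximation algorithm for MWISP on $n$ polygons with at most $K$ vertices each. Its running time is*
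$$m_0^{\,O((\log\log m_0)^8/\epsilon)}$$
*plus a polynomial in the input length. In particular, for fixed $\epsilon$ and $K\le n^{O(1)}$ the first term is $n^{O((\log\log n)^8/\epsilon)}$.*

## A From Polygons to Atoms

*Proof of Lemma 1.* Scale the largest weight to $m_0^3$, round all weights down, and discard the polygons of weight below $m_0$. The optimum decreases by at most $m_0^2$, which is at most a $1/m_0\le\epsilon$ fraction of it.

For each overlapping pair of polygons, place a small cross in their intersection, such that all crosses are disjoint. Give its horizontal bar to one polygon and its vertical bar to the other. In each polygon $P$, extend its bars to a plane tree contained in $P$. To do so, triangulate a slightly shrunken copy of $P$ with the bars as edges, and take a spanning tree that contains them.

Draw $w(P)$ nested closed polygonal curves in $P$ that closely surround this tree. Open each curve at a point away from the crosses. Curves of disjoint polygons are disjoint. If two polygons overlap, every curve of one crosses every curve of the other at their cross.

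After a small perturbation, the curves form a plane graph of size $m_0^{O(1)}$. Add a vertex $\rho$ and complete the graph to a triangulation. ∎

## B Proof of Lemma 4

Throughout this appendix we assume that every population has a cheap division.

### B.1 Learning and Costs

**Lemma 12.** *Let $\bar\nu$ be the mean of the result of a learning loop. Then $\|\mu_i\|\le1+\|\bar\nu\|$ for all $i$, and*
$$\frac1m\sum_i\nu_i\cdot\ln(1/\mu_i)\le\mathrm{Ent}(\bar\nu)+\|\bar\nu\|.\tag{5}$$
*Let $f$ be an objective with $\theta\ge2\eta$, and let $f_i'=f+\eta\,\mathrm{KL}(\cdot\|\mu_i)$. Then the tables $\mathcal D_i$ of the rounds and their mixture $\bar{\mathcal D}$ satisfy*
$$\frac1m\sum_if_i'(\mathcal D_i)\le f(\bar{\mathcal D})+\eta\|\bar\nu\|.\tag{6}$$

*Proof.* The first claim follows from $|V|\le m$. For (5), fix $x$ and put $s_i=\sum_{j\le i}\nu_j(x)$. Since $\mu_i(x)\ge s_i/m$,
$$\sum_i\nu_i(x)\ln\frac1{\mu_i(x)}\le\int_0^{s_m}\ln\frac ms\,ds=s_m\ln\frac m{s_m}+s_m.$$
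Divide by $m$ and sum over $x$. For (6), write
$$f_i'(\mathcal D_i)=a\cdot\nu_i+\eta\,\nu_i\cdot\ln(1/\mu_i)+(\theta-2\eta)\mathrm{Ent}(\nu_i)+\eta\,\mathbb E_{\mathcal D_i}\mathrm{Ent}(y).$$
Now apply (5) and the concavity of $\mathrm{Ent}$. ∎

Given a reference $\mu$ and a number $h\ge\ell$, define for each vector $z$
$$c_z(x)=\min\{\ln m,\ h+\ln(1+z(x)/\mu(x))\},\qquad A(z)=\sum_xz(x)c_z(x).$$
The inequality $0\le z\ln(1+z/\mu)\le z\ln(z/\mu)+\mu$ gives
$$\mathrm{KL}(z\|\mu)\ge-\|\mu\|,\qquad\|z\|\le A(z)\le\mathrm{KL}(z\|\mu)+\|\mu\|+h\|z\|.\tag{7}$$

Suppose that $z$ is $\xi$-light with $\xi\ge1$, that $h\ge\ell+\ln(1+\|\mu\|/\xi)$, and that $\lambda\le1/\xi$. To use the atoms in the support of $z$ *at rate $\lambda$* means to give them penalty $\lambda z(x)$, cost $c_z(x)$ and load $\ell\lambda z(x)c_z(x)$. They then satisfy (P1) and (P2). Each of them meets others of total penalty at most $\lambda\xi$, and the load through a vertex is at most $\ell\ln m$.

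A set of *marks* for $z$ is a set of disjoint segments that avoid $\rho$ and all atoms in the support of $z$. A mark *touches* a set $S$ if it meets an atom of $S$.

### B.2 The Procedures Cut and Oracle

**Lemma 13.** *Let $z$ be a $\xi$-light vector on $S$, with $\xi\ge1$, and let $\Gamma$ be a set of at most $N_0^{100}$ marks for $z$. Let $h\ge\ell+\ln(1+\|\mu\|/\xi)$, $k\ge k_0$ and $B\xi\le W\le\infty$, with $\|z\|\le N_0^{100}W$. Then Cut, run on $S$ with reference $\mu$, examines a recursion tree with the following properties.*

- *Each leaf is touched by at most $k$ marks and has $z$-mass at most $W$.*
- *There are at most $1+B(|\Gamma|/k+\|z\|/W)$ leaves.*
- *The $z$-mass outside the leaves is at most $\frac\eta4A(z)+B^2\xi|\Gamma|/k$.*

*Proof.* Consider a node $S'$ touched by $q$ marks, and let $A'=A(z|_{S'})$. If $q\le k$ and $A'\le W$, make it a leaf. Otherwise, if $A'<B\xi$, drop it; in this case $q>k$.

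In the remaining case, form a population from the atoms of $z|_{S'}$ at rate $\lambda=2b^2/(\ell A')$. If $q>k$, add the $q$ marks, each with cost $\ln m$, penalty $k_0\ln m/q$ and load $4b^2/q$. The marks satisfy (P1), because $q>k_0$ and $\ell k_0\ln^2m\le4b^2$. We have $\Phi\le7b^2$ and $\lambda\xi\le2b^2/B$, so (P3) holds.

Take a cheap division. It has at most $r_0$ regions, and these define the children of $S'$.

By (D1), each child has at most half the value $A'$. Suppose $q>k$. By (D1), each region contains at most $q/4$ marks. By (D2) and the choice of $k_0$, at most $q/(r_0D)$ marks meet the boundaries. So each child is touched by at most $q/2$ marks. It follows that the depth is at most $D$.

When $q>k$, the numbers of marks touching the children sum to at most $(1+1/D)q$. So each level has at most $3|\Gamma|/k$ nodes with $q>k$. It also has at most $\|z\|\ln m/W$ nodes with $A'>W$. This bounds the number of leaves, and it bounds the dropped mass by $3(D+1)B\xi|\Gamma|/k$.

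By (D2), a split loses mass $O(\ell b/\lambda)=O(\ell^2A'/b)$. Over all levels this is $O(\ell^2D/b)\,A(z)\le\frac\eta4A(z)$. ∎

A *target* on $S$ with unit $\xi$ is a triple $(z,\Gamma,\mathrm{err})$. Here $z$ is a $\xi$-light vector on $S$, $\Gamma$ is a set of marks for $z$, and $\mathrm{err}$ is a vector with $0\le\mathrm{err}\le z/2$. For $S'\subseteq S$ put
$$\mathrm{val}_f(S')=f(z|_{S'})-\mathrm{err}(S')\ge z(S')/2.$$
An oracle $\mathcal O$ *serves* the target if its answers have mass at most $6N_0\xi$ and
$$(1+2\theta_0)\,f(\mathcal O(S',f))\ge\mathrm{val}_f(S')-\xi/N_0$$
for every objective $f$ and every $S'\subseteq S$ that is touched by at most $N_0$ marks and has $z(S')\le N_0\xi$.

**Lemma 14.** *Let $\xi\ge N_0^3$. Let $y$ be a random $(\xi/N_0^3)$-light vector on $S$ whose mean $z$ is $\xi$-light, and let $\Gamma$ be a set of marks for $z$. Delete from $G[S]$ the atoms that meet marks. Suppose that on each remaining component, every outcome of $y$ is zero or agrees with a vector of $\mathcal Y$. Let $h\ge\ell+\ln(1+\|\mu\|N_0^3/\xi)$ and $\mathrm{err}(x)=\frac\eta2\mathbb E[y(x)c_y(x)]$. Then $\mathrm{Oracle}[\mathcal Y,\mu,\xi]$ serves $(z,\Gamma,\mathrm{err})$.*

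*Proof.* We have $\mathrm{err}\le z/2$, since $c_y\le\ln m$. Fix $S'$ and $f$ as in the definition. Let $y_i$ be the vector computed in round $i$.

For each outcome $y$, apply Lemma 13 to $y|_{S'}$ and the marks touching $S'$, with unit $\xi/N_0^3$, $k=k_0$ and $W=\infty$. At each leaf, Pick tries the set of marks touching that leaf. So it obtains at least the $f_i$-value of $y$ on the leaf.

The objective $f_i$ is linear, with coefficients at most 2. Taking expectations over $y$ gives
$$f_i(y_i)\ge f_i(z|_{S'})-\mathrm{err}(S')-2B^2\xi/N_0^2.$$
By (7), $f_i(z|_{S'})\ge f(z|_{S'})-\theta\|\mu_i\|$.

Let $\bar y$ be the average of the $y_i$. By (5), the average of the values $f_i(y_i)$ is at most $f(\bar y)+\theta\|\bar y\|$. Since $\|\mu_i\|\le1+\|\bar y\|$ and $\|\bar y\|\le f(\bar y)$, we obtain
$$(1+2\theta)f(\bar y)\ge\mathrm{val}_f(S')-\theta-2B^2\xi/N_0^2\ge\mathrm{val}_f(S')-\xi/N_0.$$
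If trimming changes $\bar y$, the answer has mass above $3N_0\xi$. By (1), its value then exceeds $f(z|_{S'})$. ∎

### B.3 The Procedure Solve

We first note that the tables are light. In the base case, each vector is a sum of oracle answers on mutually non-adjacent sets. So it is $6N_0\xi$-light, and $6N_0\xi\le6N\xi/N_0^9$. In the recursive case, the vectors come from a call with $N_1\xi_1=6BN\xi$. By induction they are $(6(6B)^{d(N)}N\xi/N_0^9)$-light. In particular,
$$\text{every vector in the table returned by Solve is }(N\xi/N_0^3)\text{-light}.\tag{8}$$

Let $\gamma_2$ be a large constant. Put $\delta(N)=\gamma_2\eta\ln N$ in the base case, and
$$\delta(N)=\delta(N_1)+\delta(N_2)+\gamma_2\eta\ln N$$
otherwise. We have $\ln N_1+\ln N_2=\ln N+\ln B\le(1+\frac1{20\ell})\ln N$. So at each depth of the recursion the logarithms sum to at most $3\ln m$. Therefore $\delta(N)=O(\eta\ell\ln m)=O(\epsilon)$, and we may assume $\delta(N)\le1/2$.

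Put $\sigma_d=(8B)^dB^3/N_0$. This is at most $1/B$ for $d\le20\ell$.

**Lemma 15.** *Let $N_0^{10}\le N\le m$, $d=d(N)$ and $\xi\ge N_0^3$. Let $f$ be an objective with $\theta\ge(d+2)\eta$. Suppose that $\mathcal O$ serves a target on $S$ with unit $\xi$, $|\Gamma|\le N$ and $\|z\|\le N\xi$. Then $\mathcal D=\mathrm{Solve}(S,f,\mathcal O,N,\xi)$ satisfies*
$$f(\mathcal D)\ge(1-\delta(N))\,\mathrm{val}_f(S)-\sigma_dN\xi.$$

*Proof.* We use induction on $d$. If trimming changes the table, its value exceeds $3N\xi\ge f(z)$. So we may ignore trimming.

Write $v=\mathrm{val}_f(S)\ge\|z\|/2$. Fix a round with reference $\mu$ and table $\mathcal D_i$. The table of a round has mass at most $6r_0^DN_0\xi$ in the base case, and at most $36BN\xi$ otherwise. Hence
$$h:=\ell+\ln(1+\|\mu\|/\xi)=O(\ln N).$$
By (7),
$$g(z)-\mathrm{err}(S)-\tfrac\eta2A(z)\ge(1-\eta h)v-\tfrac\eta2\|\mu\|.\tag{9}$$

We claim that
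$$f'(\mathcal D_i)\ge(1-\delta(N)+2\eta)\,v-\eta\|\mu\|-(\sigma_dN\xi-1).\tag{10}$$
This suffices. Average (10) over the rounds, and use (6) together with $\|\mu\|\le1+\|\bar\nu\|\le1+f(\mathcal D)$. The result is
$$(1+2\eta)f(\mathcal D)\ge(1-\delta(N)+2\eta)v-\sigma_dN\xi,$$
which implies the lemma.

*Base case.* Apply Lemma 13 with $k=N_0$ and $W=N_0\xi$. There are at most $N$ leaves, and the oracle guarantee holds on each of them. By (1), the lost atoms have value at most twice their mass plus $1/m$. Thus
$$(1+2\theta_0)f'(\mathcal D_i)\ge f'(z)-\mathrm{err}(S)-\tfrac\eta2A(z)-(2B^2+1)N\xi/N_0-1/m.$$
By (7), $f'(z)\ge g(z)-\frac\eta2\|\mu\|$. Now (9) gives (10), since $\theta_0+\eta h=O(\eta\ln N)$.

*Recursive case.* If $A(z)\le N\xi/N_0$, then $v\le2A(z)+1/m\le\sigma_dN\xi-1$ and (10) is trivial. Assume otherwise.

Form a population from the atoms of $z$ at rate $\lambda=N_1/(\ell A(z))$ and the marks. Each mark has cost $\ln m$, penalty $N_1/(N\ell\ln m)$ and load $N_1/N$. Then $\Phi\le3N_1$ and $\lambda\xi\le N_1N_0/N\le N^{-0.89}$, so (P1)–(P3) hold.

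Take a cheap division, and let $M$ range over the sets $S[Q]$ of its regions. Definition 3 gives the following.

- There are at most $N_1$ sets $M$, and the boundaries form a set $\Gamma'$ of at most $N_1$ disjoint segments.
- Each $M$ has $z(M)\le b^2A(z)/N_1\le N_2\xi$.
- Each $M$ is touched by at most $b^2(1+\ell\ln m)N/N_1\le N_2$ marks of $\Gamma$.
- The mass outside the sets $M$ is $O(\ell N_1/(b\lambda))=O(\ell^2/b)\,A(z)\le\frac\eta4A(z)$.

So the induction hypothesis applies to the table $\mathcal D_M$ computed in step 1, with the target restricted to $M$ and the marks touching $M$. Let $\Sigma=\sum_Mg(\mathcal D_M)$. By (1) and (9),
$$\Sigma\ge(1-\delta(N_2)-\eta h)\,v-\tfrac\eta2\|\mu\|-\sigma_{d-1}BN\xi-1/m.\tag{11}$$

Draw one vector from each $\mathcal D_M$. Let $y$ be their sum and $z'$ its mean. The sets $M$ are disjoint, so with $\mathrm{gap}=\mathrm{Ent}(z')-\mathbb E\,\mathrm{Ent}(y)$ we have
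$$\Sigma=g(z')-\eta\,\mathrm{gap}\ge\|z'\|.$$

We check the hypotheses of Lemma 14 with unit $\xi_1$. The vector $z'$ is $\xi_1$-light and has mass at most $N_1\xi_1$. By (8), $y$ is $(\xi_1/N_0^3)$-light. The segments of $\Gamma'$ are marks for $z'$. After the atoms meeting them are deleted, every component lies in a single set $M$. Finally $\xi_1/N_0^3\ge\xi$, so $h$ is large enough. Hence the oracle of step 2 serves a target $(z',\Gamma',\mathrm{err}')$.

By (7) and the identity $\mathbb E\,\mathrm{KL}(y\|\mu)=\mathrm{KL}(z'\|\mu)+\mathrm{gap}$,
$$\mathrm{err}'(S)\le\tfrac\eta2\big(\mathrm{KL}(z'\|\mu)+\mathrm{gap}+\|\mu\|+h\|z'\|\big).$$
Since $f'=g+\frac\eta2\mathrm{KL}(\cdot\|\mu)$, this gives
$$f'(z')-\mathrm{err}'(S)\ge(1-\eta h)\Sigma-\tfrac\eta2\|\mu\|.$$
Apply the induction hypothesis to step 2, and then use (11):
$$f'(\mathcal D_i)\ge(1-\delta(N_1)-\delta(N_2)-2\eta h)\,v-\eta\|\mu\|-7B\sigma_{d-1}N\xi-1/m.$$
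This implies (10), because $h=O(\ln N)$ and $\sigma_d=8B\sigma_{d-1}$. ∎

*Proof of Lemma 4.* Fix an optimal set of polygons, of weight $\mathrm{OPT}\ge m_0\ge N_0^{13}$. Let $\Gamma$ contain one atom of each of them. Let $z$ be the indicator vector of their remaining atoms. Then $z$ is 1-light, $|\Gamma|\le\mathrm{OPT}/m_0$ and $\|z\|\ge(1-1/m_0)\mathrm{OPT}$.

Atoms of the same polygon have the same neighbors. So deleting the atoms that meet $\Gamma$ isolates every atom in the support of $z$. Apply Lemma 14 with $y=z$ and $\xi=N_0^3$. It shows that the initial oracle serves a target $(z,\Gamma,\mathrm{err})$ with $\mathrm{err}\le\frac\eta2(\ln m)z\le\epsilon z$.

Take $N=\lceil\mathrm{OPT}/\xi\rceil$. Lemma 15 gives $f(\mathcal D)\ge(1-O(\epsilon))\mathrm{OPT}$. As in (1), the mean $\nu$ of $\mathcal D$ satisfies
$$f(\mathcal D)\le f(\nu)\le(1+2\theta_0\ln m)\|\nu\|+1/m.$$
Since $\theta_0\ln m=O(\epsilon)$, we conclude that $\|\nu\|\ge(1-O(\epsilon))\mathrm{OPT}$. Proposition 2 turns $\nu$ into an independent set of at least this size. ∎

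## C Remaining Proofs

*Proof of Proposition 2.* A table of Solve contains at most $m^{20\ell+1}$ vectors, so every list $\mathcal Y$ has size $2^{O(\ell b)}$. A call of Pick takes time $m^{k_0}2^{O(\ell b)}=2^{O(\ell^3b)}$. A call of Cut visits $2^{O(bD)}=2^{O(\ell^2b)}$ nodes.

An oracle reads only its stored list and calls no other oracle. The recursion of Solve has depth at most $20\ell$ and branching $2^{O(b)}$. The total time is therefore $2^{O(\ell^3b)}=m^{O(\ell^8/\epsilon)}$.

Every vector arises from unit vectors by restricting, halving, averaging, and adding vectors on mutually non-adjacent sets. We record these operations. To find an independent subset of $S$ of size at least $y(S)$, we trace them backwards:

- at a restriction, shrink $S$ accordingly;
- at a halving, pass to the original vector;
- at an average, follow a term with the largest mass on $S$;
- at a sum, treat the summands separately and unite the results.

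A chain of these operations contains only $2^{O(\ell)}$ averaging and trimming steps. So all entries are dyadic rationals of polylogarithmic length. Logarithms enter only in comparisons of objective values. Evaluating them to $m$ bits causes a total error far below $1/m$. ∎

*Proof of Lemma 7.* The proof has two rounds of sampling, with a counting step between them.

*A disjoint subfamily with short names.* Put $\kappa_0=1/(100\ln m)$. Choose a uniform seed and let
$$U=\{x\in\mathcal U':\zeta_x\le\kappa(x)/\kappa_0\},\qquad\kappa'(x)=\max\{\kappa(x),\kappa_0\}.$$
Members with $\kappa(x)\ge\kappa_0$ always belong to $U$. For a truly uniform $\zeta$, the following statements hold together with probability at least $1/2$.

1. The members of $U$ are disjoint. By (P3), the expected number of intersecting pairs is at most $1/(\kappa_0^2\ln^3m)=o(1)$.
2. We have $\kappa'(U)\le10\kappa(\mathcal U')$, by Markov's inequality.
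3. Each set in $\mathcal K$ and each heavy trace of a vertical path has $\kappa'$-weight at least $c_t/4$ in $U$. There are at most $2m$ such sets. If the members that are always chosen do not suffice, the expected number of other chosen members is at least $c_t/(2\kappa_0)$, and Chernoff's bound applies.
4. For every power of two $s\in[m^{-5},m]$, at most $s\|\mu\|\ln^2m$ atoms have $\zeta_x\le s\mu(x)$, by Markov's inequality.

The failure of these statements is a union of $O(m^2)$ events. Each event depends on one count of the kind in Theorem 6. So some seed satisfies all four.

By statement 4, an atom $x\in U$ has rank $O(\kappa(x)\|\mu\|\ln^3m/\mu(x))$. By (P2), every member of $U$ therefore has a name of $O(c_t)$ bits.

*Counting traces.* We claim that vertical paths have $O(|U|j^4)$ distinct non-empty traces of size at most $j$ on $U$, for every $j\ge2$.

Let $U'\subseteq U$. If a vertical path meets exactly two members of $U'$, their cells are adjacent for the sample consisting of $U'$ and $\{\rho\}$. So the traces of size two on $U'$ form a planar graph. In particular, no five members are shattered.

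Call two members *close* if they lie in a common trace of size at most $j$. Keep each member of $U'$ with probability $1/j$. A close pair in $U'$ then becomes a trace of size two with probability at least $1/(3j^2)$. By planarity, $U'$ has $O(j|U'|)$ close pairs.

We can thus order $U$ so that each member is close to $O(j)$ later members. A trace of size at most $j$ consists of its first member and some of these later members. By the Sauer–Shelah lemma, each first member accounts for $O(j^4)$ traces. This proves the claim.

*Thinning.* A vertical path whose trace on $U$ has $\kappa'$-weight at least $c_t/4$ contains a minimal subpath with this property. The trace of that subpath has at most $j=\lceil c_t/\kappa_0\rceil=O(\ln^2m)$ members. It suffices to hit these traces and the intersections of $U$ with the sets in $\mathcal K$.

Choose each $x\in U$ independently with probability $\min\{1,80\ell\kappa'(x)/c_t\}$. Each required set is missed with probability at most $e^{-20\ell}=\ln^{-20}m$. Add one member from every missed set, and call the result $R_t$.

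Since $|U|\le\kappa'(U)/\kappa_0$ and $c_t=O(\ln m)$,
$$\mathbb E\,|R_t|c_t^2\le80\ell c_t\kappa'(U)+O\big((|U|j^4+|\mathcal K|)\ln^{-18}m\big)\le O(\ell c_t\kappa(\mathcal U'))+|\mathcal K|/\ln m.$$
Some outcome attains this bound. ∎
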